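\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\title[The Fully Nonlinear Parabolic Thin Obstacle Problem]{A Short Proof of Regularity for the Fully Nonlinear Parabolic Thin Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G. Chatzigeorgiou (2019) that solutions of the fully nonlinear parabolic thin obstacle problem are $C^{1,\alpha}$, in the parabolic sense, at free boundary points. The proof uses one quadratic barrier and the interior estimates of Krylov and Safonov. It never differentiates the solution, so it needs neither semi-convexity nor penalization, and it applies to every uniformly elliptic operator, convex or not.
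\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{{\bf Mathematics Subject Classification (2020).} 35R35; 35K55; 35B65.

{\bf Keywords.} Signorini problem; Fully nonlinear parabolic equations; Harnack inequality; Barriers.}}

\section{Introduction}

This note concerns bounded viscosity solutions of the thin obstacle problem
\begin{equation}\label{prob}
\begin{cases}
F(D^2u)-u_t=0 & \text{ in } Q_1^+,\\
u\geq\varphi,\ \ u_y\leq 0 & \text{ on } Q_1^*,\\
u_y=0 & \text{ on } Q_1^*\cap\{u>\varphi\}.
\end{cases}
\end{equation}
Here $Q_1^+$ is the unit half-cylinder and $Q_1^*$ is its flat side. The operator $F$ is uniformly elliptic with constants $\lambda,\Lambda$, and $F(O)=0$. The obstacle $\varphi$ and its derivatives $D\varphi$, $D^2\varphi$, $\varphi_t$ are continuous and bounded, and $K$ denotes the sum of the supremum norms of these four functions and of $u$. We prove the following result; see Section \ref{sec:prelim} for the notation.

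\begin{thm}\label{main}
There are constants $0<\alpha<1$ and $C>0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $u$ solve \eqref{prob}, let $P_0=(x_0,t_0)\in Q_{1/2}^*$ be a free boundary point, and put
$$R_0(X)=u(P_0)+D\varphi(P_0)\cdot(x-x_0).$$
Then
$$|u(X,t)-R_0(X)|\leq CK\left(|X-(x_0,0)|+|t-t_0|^{1/2}\right)^{1+\alpha}\quad\text{ for all }(X,t)\in Q_{1/4}^+(P_0).$$
In particular $u$ is differentiable in space at $P_0$, with $Du(P_0)=(D\varphi(P_0),0)$.
\end{thm}

This contains the main theorem of Chatzigeorgiou \cite[Theorem 1]{Cha}. In that paper $F$ is also assumed to be convex, of class $C^1$ and independent of the mixed derivatives $u_{x_iy}$, and the obstacle lies in $H^{2+\alpha_0}$. Moreover the contact set must stay away from $\partial_pQ_1^*$, and the constants depend on how far away it stays. None of these assumptions is needed here.

Problems of this kind go back to Signorini's model of an elastic body resting on a rigid support, and the parabolic version describes diffusion through a semi-permeable wall. In the elliptic case, $C^{1,\alpha}$ regularity is due to Caffarelli \cite{Caf}, and the optimal exponent for the Laplacian was found in \cite{AC}. Convex fully nonlinear operators were treated by Milakis and Silvestre \cite{MS}. Fern\'andez-Real \cite{FR} made their estimates local and extended them to non-symmetric solutions of the two-sided problem. See \cite{RS,CFR} for the free boundary and for optimal regularity, and \cite{BC} for an oblique boundary condition.

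For linear parabolic equations, H\"older continuity of the gradient was proved by Athanasopoulos \cite{Ath} and Uraltseva \cite{Ur}; for optimal regularity see \cite{DGPT}. The fully nonlinear case was settled in \cite{Cha}. Hu and Tang \cite{HT} later obtained a parabolic counterpart of \cite{FR} for the two-sided problem, which we do not consider.

The $C^{1,\alpha}$ estimates of \cite{MS,FR,Cha,HT,BC} all follow the scheme of \cite{Caf}. In \cite{Cha} it runs as follows. Lipschitz, semi-convexity and semi-concavity bounds show that $u_y$ has a trace on $Q_1^*$. A penalized problem gives the sign of this trace. One then locates thin cylinders where the trace is almost zero and deduces that it is H\"older continuous at the free boundary. The Neumann estimates of \cite{CM} conclude the proof.

We omit all of these steps by working with the quotient $v/y$, where $v=u-\varphi$, instead of the derivative $u_y$. Let $a$ be the smallest number such that $v\geq-ay$ in a half-cylinder centered at a free boundary point. Then $w=v+ay$ is nonnegative, and it satisfies the same extremal inequalities as $v$. A barrier shows that the values of $w$ at a small fixed height control both $a$ and $\sup v$, up to a small error. The Harnack inequality and the Hopf lemma show that these same values are controlled by the amount by which $a$ drops on passing to a smaller cylinder. A quantity which is controlled by its own drop decays geometrically.

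The tools are classical. The barrier, and its use at non-contact points in Lemma \ref{above}, come from \cite{Caf}; see also \cite[Section 5]{Cha}. Comparison from below in a thin strip, as in Lemma \ref{below}, is used in \cite{ACS,RS}. Improving a bound on $v/y$ by the Harnack inequality and a barrier is the method of Krylov's boundary estimate for the Dirichlet problem \cite{Kr}. The final iteration is a form of Widman's hole-filling \cite{Wid}. The new step, as far as we know, is their combination in Lemma \ref{decay}.

Section \ref{sec:prelim} fixes the setting and states the two interior estimates that we quote. Section \ref{sec:barrier} introduces the barrier and compares solutions with it from below and from above. Section \ref{sec:reg} contains the decay estimate and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Points of $\R^n$ are written $X=(x,y)$ with $x\in\R^{n-1}$ and $y\in\R$. We set
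$$B_r^+=\{|X|<r,\ y>0\},\qquad B_r^*=\{|X|<r,\ y=0\},$$
$$Q_r^+=B_r^+\times(-r^2,0],\qquad Q_r^*=B_r^*\times(-r^2,0].$$
We identify $(x,0,t)$ with $(x,t)$ and write $Q_r^+(P_0)=P_0+Q_r^+$. For a symmetric matrix $M$ with positive and negative parts $M^\pm\geq0$, the Pucci operators are
$$\cM^+(M)=\Lambda\operatorname{tr}M^+-\tfrac{\lambda}{n}\operatorname{tr}M^-,\qquad \cM^-(M)=-\cM^+(-M).$$
We put $\cL^\pm w=\cM^\pm(D^2w)-w_t$. For a constant $k>0$, the class $\cS(k)$ consists of the continuous functions $w$ with
$$\cL^-w\leq k\quad\text{ and }\quad\cL^+w\geq-k$$
in the viscosity sense. It is invariant under adding a multiple of $y$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$.

\subsection{Problem Set-up}\label{setup}
Solutions are continuous in $Q_1^+\cup Q_1^*$. Viscosity inequalities have the same meaning as in \cite{Cha}: test functions are $C^2$ in space and $C^1$ in time, and they touch in a backward cylinder or half-cylinder. Thus $u_y\leq0$ at a point of $Q_1^*$ means that $\phi_y\leq0$ there for every test function $\phi$ touching $u$ from below. The inequality $u_y\geq0$ is defined by touching from above. A \emph{free boundary point} is a point of $Q_1^*\cap\{u=\varphi\}$ which is a limit of points of $Q_1^*\cap\{u>\varphi\}$.

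The only property of $F$ that we use is $\cM^-\leq F\leq\cM^+$. Extend $\varphi$ to be constant in $y$. Adding $\varphi$ to test functions shows that $u-\varphi\in\cS(k)$, where $k$ is a universal multiple of $K$. This leads to the following class.

We write $v\in\cA(k)$ if, for some $\tau\geq0$, the function $v$ is continuous in $\overline{B_1^+}\times[-1,\tau]$ and
\begin{enumerate}
\item[(i)] $v\in\cS(k)$ in $B_1^+\times(-1,\tau]$;
\item[(ii)] on $B_1^*\times(-1,\tau]$ we have $v\geq0$ and $v_y\leq0$, and also $v_y\geq0$ wherever $v>0$;
\item[(iii)] $v(0)=0$, and the origin is a limit of points of $B_1^*\times(-1,\tau]$ at which $v>0$.
\end{enumerate}
We allow $\tau>0$ only because the points in (iii) may lie at positive times. No constant will depend on $\tau$. For $0<r\leq1$,
\begin{equation}\label{scaling}
v\in\cA(k)\quad\Longrightarrow\quad v_r(X,t):=r^{-1}v(rX,r^2t)\in\cA(kr).
\end{equation}

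\subsection{Interior Estimates}
The only results that we quote are the estimates of Krylov and Safonov \cite{KS}, in their form for viscosity solutions \cite{Wang,IS}. We state them for compact sets; this version follows from the one for cylinders by the usual covering and chaining.

\begin{prop}\label{KS}
Let $w\in\cS(k)$ be bounded and nonnegative in $Q_1^+$, and let $G,G'\subset Q_1^+$ be compact.
\begin{enumerate}
\item[(A)] There are a universal $\gamma>0$ and a constant $C=C(n,\lambda,\Lambda,G)$ such that, for $(X,t)$ and $(X',t')$ in $G$,
$$|w(X,t)-w(X',t')|\leq C\Big(\sup_{Q_1^+}w+k\Big)\left(|X-X'|+|t-t'|^{1/2}\right)^\gamma.$$
\item[(B)] If $t<t'$ for all $(X,t)\in G$ and $(X',t')\in G'$, then
$$\max_Gw\leq C\Big(\min_{G'}w+k\Big),\qquad C=C(n,\lambda,\Lambda,G,G').$$
\end{enumerate}
\end{prop}

\section{A barrier in a thin strip}\label{sec:barrier}

Fix the universal constants
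$$N=\frac{n}{2\lambda}\big(8(n-1)\Lambda+5\big),\qquad \delta=\frac1{8(N+9)},$$
and define
$$h(x,y,t)=4\left(|x|^2-t\right)-Ny^2-\delta y,\qquad \Theta=\left\{|x|<\tfrac12,\ 0<y<\delta,\ -\tfrac14<t\leq0\right\}.$$
The parabolic boundary of $\Theta$ is the union of
$$T=\overline\Theta\cap\{y=\delta\},\qquad \Sigma=\overline\Theta\cap\left\{|x|=\tfrac12\ \text{ or }\ t=-\tfrac14\right\},\qquad \Theta^*=\big(\overline\Theta\cap\{y=0\}\big)\setminus\Sigma.$$
The choice of $N$ gives $\cL^+h=-1$. Moreover
\begin{equation}\label{h}
h\geq0\ \text{ and }\ h_y=-\delta\ \text{ on }\Theta^*,\qquad h\geq\tfrac12\ \text{ on }\Sigma,\qquad h\geq-(N+1)\delta^2\geq-\tfrac12\ \text{ on }T.
\end{equation}

Comparison with $-h$ gives a quantitative Hopf lemma.

\begin{lemma}\label{below}
Let $w\in C(\overline\Theta)$ belong to $\cS(k)$ in $\Theta$, and let $L>k$. Suppose that $w\geq0$ on $\Theta^*$, $w\geq-L/2$ on $\Sigma$, and $w\geq L/2$ on $T$. Then
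$$w(0,y,0)\geq L\delta y\quad\text{ for }0\leq y\leq\delta.$$
\end{lemma}

\begin{proof}
By \eqref{h}, $w+Lh\geq0$ on $\Theta^*\cup\Sigma\cup T$. The minimum of $w+Lh$ over $\overline\Theta$ is not attained in $\Theta$, because $\cL^-(-Lh)=L>k$. Hence $w\geq-Lh$ in $\overline\Theta$, and $-h(0,y,0)\geq\delta y$.
\end{proof}

Comparison with $h$ is the only place where we use the Neumann condition on the non-contact set.

\begin{lemma}\label{above}
Let $v\in\cA(k)$ and $L>k$, and suppose that $v<L/2$ on $\Sigma$. Then
$$\max_{\overline\Theta}\,(v-Lh)=\max_T\,(v-Lh).$$
\end{lemma}

\begin{proof}
By (iii) there are points $P_i\to0$ on $\{y=0\}$ with $v(P_i)>0$. The translates $v^i=v(\,\cdot+P_i)$ are defined on $\overline\Theta$ for large $i$ and converge uniformly to $v$ there. It is therefore enough to prove the identity for $v^i$ with $i$ large, and we may assume that $v^i<L/2$ on $\Sigma$.

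The maximum of $v^i-Lh$ over $\overline\Theta$ is positive, since $v^i(0)>0=h(0)$. It is not attained on $\Sigma$, where $v^i-Lh<0$. It is not attained in $\Theta$, because $\cL^+(Lh)=-L<-k$. If it were attained at a point of $\Theta^*$, then $v^i>Lh\geq0$ at that point, and (ii) would give $h_y\geq0$ there, contrary to \eqref{h}. So it is attained on $T$.
\end{proof}

\section{Regularity of the solution}\label{sec:reg}

For $v\in\cA(k)$ and $0<r\leq1$ we measure the size of $v$ from below and from above by
$$a(r)=\sup_{Q_r^+}\frac{-v}{y},\qquad b(r)=\frac1r\sup_{Q_r^+}v.$$
The function $a$ is nondecreasing, and $b\geq0$ because $v(0)=0$. Also $a\geq0$. Indeed, if $a(r)<0$, then $|a(r)|\,y$ would touch $v$ from below at the origin, contradicting $v_y\leq0$. Replacing $v$ by the rescaling $v_r$ of \eqref{scaling} replaces $a$ and $b$ by $a(r\,\cdot)$ and $b(r\,\cdot)$.

We first check that $a$ is finite at small scales.

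\begin{lemma}\label{start}
Let $v\in\cA(k)$ and $H=\sup_{Q_1^+}|v|+k$. Then $a(\delta)+b(\delta)\leq3H/\delta$.
\end{lemma}

\begin{proof}
For $(x_1,t_1)\in Q_\delta^*$, the function $v(x_1+x,y,t_1+t)+2Hy/\delta$ satisfies the hypotheses of Lemma \ref{below} with $L=2H$. Hence $v(x_1,y,t_1)\geq-2Hy/\delta$ for $0\leq y\leq\delta$, which gives $a(\delta)\leq2H/\delta$. Clearly $b(\delta)\leq H/\delta$.
\end{proof}

The next lemma is the main step. It says that $a+b$ is halved from one scale to the next, up to an error which is paid for by a drop in $a$.

\begin{lemma}\label{decay}
There are a universal integer $m\geq2$ and a universal constant $C_0>0$ such that every $v\in\cA(k)$ with $a(1)<\infty$ satisfies
$$a(\delta)+b(\delta)\leq\tfrac12\big(a(1)+b(1)\big)+C_0\big(a(1)-a(\delta^m)+k\big).$$
\end{lemma}

\begin{proof}
Put $E=a(1)+b(1)+k$ and $w=v+a(1)y$. Then $w\in\cS(k)$ and $0\leq w\leq E$ in $Q_1^+$.

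\smallskip\noindent\textbf{Step 1.} \emph{The values of $w$ on $T$ control $a$ and $b$.}
Since $v\leq b(1)<E$ on $\Sigma$, Lemma \ref{above} applies with $L=2E$. On $T$ we have $v=w-\delta a(1)$ and $-h\leq(N+1)\delta^2$. In $Q_\delta^+\subset\Theta$ we have $h\leq8\delta^2$. Therefore
$$\delta\,b(\delta)=\sup_{Q_\delta^+}v\leq16\delta^2E+\max_T\,(v-2Eh)\leq\max_Tw-\delta a(1)+2(N+9)\delta^2E.$$
As $a(\delta)\leq a(1)$ and $2(N+9)\delta=\frac14$, this gives
\begin{equation}\label{step1}
a(\delta)+b(\delta)\leq\frac1\delta\max_Tw+\frac E4.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The Harnack inequality.}
This inequality needs a waiting time, so we first move $T$ slightly into the past. Apply Proposition \ref{KS}(A) on the set $\{|x|\leq\frac12,\ y=\delta,\ -\frac12\leq t\leq0\}$. It provides a universal integer $m\geq2$ such that, with $s=\delta^{m-1}$,
$$w(X,t)\leq w(X,t-s^2)+\frac{\delta E}4\quad\text{ for }(X,t)\in T.$$
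Next apply Proposition \ref{KS}(B) to the sets
$$G=\left\{|x|\leq\tfrac12,\ y=\delta,\ -\tfrac12\leq t\leq-s^2\right\},\qquad G'=\left\{|x|\leq s,\ y=s\delta,\ -\tfrac12s^2\leq t\leq0\right\}.$$
Writing $\ell=\min_{G'}w$, we obtain a universal $C_1$ such that
\begin{equation}\label{step2}
\max_Tw\leq\max_Gw+\frac{\delta E}4\leq C_1(\ell+k)+\frac{\delta E}4.
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The drop in $a$ controls $\ell$.}
We claim that
\begin{equation}\label{step3}
\ell\leq a(1)-a(\delta^m)+k.
\end{equation}
This is clear if $\ell\leq k$, so let $\ell>k$. Take $(x_1,t_1)\in Q_{s\delta}^*$ and set
$$\tilde w(x,y,t)=w(x_1+sx,\ sy,\ t_1+s^2t).$$
Then $\tilde w$ is nonnegative in $\overline\Theta$ and belongs to $\cS(s^2k)\subset\cS(k)$. The change of variables maps $T$ into $G'$, because $\delta\leq\frac12$, and so $\tilde w\geq\ell$ on $T$. Lemma \ref{below} with $L=\ell$ now gives
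$$w(x_1,y,t_1)\geq\frac{\ell\delta}{s}\,y\geq\ell y\quad\text{ for }0\leq y\leq s\delta=\delta^m.$$
Thus $-v/y=a(1)-w/y\leq a(1)-\ell$ in $Q_{\delta^m}^+$, which proves \eqref{step3}.

\smallskip
Combining \eqref{step1}, \eqref{step2} and \eqref{step3} yields the lemma with $C_0=\frac12+2C_1/\delta$.
\end{proof}

Iterating this estimate gives superlinear decay.

\begin{lemma}\label{growth}
There are universal constants $0<\alpha<1$ and $C>0$ such that, for $v\in\cA(k)$ and $H=\sup_{Q_1^+}|v|+k$,
$$\sup_{Q_r^+}|v|\leq CHr^{1+\alpha}\quad\text{ for all }0<r\leq1.$$
\end{lemma}

\begin{proof}
For $j\geq1$ put
$$a_j=a(\delta^j)+k\delta^j,\qquad e_j=a_j+b(\delta^j).$$
The sequence $a_j$ is nonnegative and nonincreasing, and $e_1\leq4H/\delta$ by Lemma \ref{start}. Apply Lemma \ref{decay} to $v_{\delta^j}\in\cA(k\delta^j)$. Since $k\delta^{j+1}\leq\frac12k\delta^j$ and $k\delta^j\leq2(k\delta^j-k\delta^{j+m})$, we get
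$$e_{j+1}\leq\tfrac12e_j+2C_0(a_j-a_{j+m}).$$
In terms of $g_j=e_j+2C_0(a_j+\dots+a_{j+m-1})$, this reads $g_{j+1}\leq g_j-\frac12e_j$. On the other hand $g_j\leq(1+2mC_0)e_j$. Hence
$$g_{j+1}\leq\mu g_j,\qquad\text{ where }\ \mu=1-\frac1{2+4mC_0}.$$
As $\delta<\frac12<\mu<1$, we can write $\mu=\delta^\alpha$ with $0<\alpha<1$. Then $e_j\leq g_j\leq CH\delta^{j\alpha}$.

By the definitions of $a$ and $b$, we have $|v|\leq\delta^je_j$ in $Q_{\delta^j}^+$. This proves the estimate for $r=\delta^j$ with $j\geq1$, and it is trivial for $r=1$. For any other $r$, use the smallest power $\delta^j\geq r$ and enlarge $C$.
\end{proof}

It remains to return to $u$.

\begin{proof}[Proof of Theorem \ref{main}]
By Subsection \ref{setup}, the function
$$v(x,y,t)=(u-\varphi)\left(x_0+\tfrac x4,\ \tfrac y4,\ t_0+\tfrac t{16}\right)$$
belongs to $\cA(k)$, with $\tau=-16t_0$ and $k$ a universal multiple of $K$. Also $|v|\leq K$. For $(X,t)\in Q_{1/4}^+(P_0)$ put $d=|X-(x_0,0)|+|t-t_0|^{1/2}$, so that $d\leq1$. Lemma \ref{growth} gives
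$$|u(X,t)-\varphi(x,t)|\leq CKd^{1+\alpha}.$$
Since $\varphi(P_0)=u(P_0)$, Taylor's formula gives $|\varphi(x,t)-R_0(X)|\leq CKd^2$. Adding the two bounds proves the estimate. It extends to $y=0$ by continuity, and taking $t=t_0$ shows that $Du(P_0)$ exists and equals $(D\varphi(P_0),0)$.
\end{proof}

\end{document}
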